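\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,theorem}

\def\oM{{\overline{\cal M}}}
\def\DR{{\rm DR}}
\def\Res{\mathop{\rm Res}\nolimits}
\def\la{\langle}
\def\ra{\rangle}
\def\tA{{\widetilde A}}
\def\qed{{\hfill $\diamondsuit$}}
\newcommand{\ssum}[1]{\sideset{}{^\pm}\sum_{c+c'=#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}}

\title{Hodge integrals over twisted double ramification cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buryak, Shadrin, Spitz and Zvonkine evaluated all monomials in $\psi$-classes on double ramification cycles. We extend their formula to integrands that also contain two Hodge classes $\lambda_i\lambda_j$, to cycles twisted by any power of the log canonical bundle, and to Pixton's classes of every degree up to~$g$. The answer, valid in all genera, is an iterated residue of a power of a Cauchy determinant. Like the ELSV formula, it gives the values of a generating polynomial at positive integers. We show that at general values the generating series is no longer elementary.
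\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Twisted double ramification cycles and Hodge classes}

Fix $g,n$ with $2g-2+n>0$ and integers $a=(a_1,\dots,a_n)$ whose sum is $k(2g-2+n)$ for some integer~$k$, called the {\em twist}. The condition ${\cal O}_C(\sum a_ix_i)\cong\omega_{\log}^{\otimes k}$ defines a cycle class $\DR_g(a)$ of dimension $2g-3+n$ on $\oM_{g,n}$, the {\em DR-cycle}. It is the degree~$g$ part of Pixton's class $P_g(a)=\sum_d P_g^d(a)$, see \cite{JPPZ,BHPSS} and Section~\ref{Ssec:Pixton}, and it depends polynomially on~$a$ \cite{Pix,Spe1}.

\paragraph{Problem.} Evaluate $\int_{\DR_g(a)}\lambda_i\lambda_j\,\psi_1^{d_1}\cdots\psi_n^{d_n}$ in closed form.

\bigskip

For $i=j=k=0$ this was done by Buryak, Shadrin, Spitz and Zvonkine~\cite{BSSZ}. Costantini, Sauvaget and Schmitt~\cite{CSS} allowed any twist, for a power of one $\psi$-class and without Hodge classes. An extension of their formula to all $\psi$-monomials, due to Sauvaget, is announced in~\cite{CMS}. For $k=0$ the integrals with two Hodge classes and one $\psi$-class form the Hamiltonian densities of the quantum ILW hierarchy of Buryak and Rossi, which are determined by a recursion~\cite{BR1}. The first few Hamiltonians, and the leading terms of the others, are computed in~\cite{BH}. Finally, for $k=0$ and without Hodge classes, the $\psi$-integrals of $P_g^d(a)$ solve the noncommutative KdV hierarchy~\cite{BR2}. Here we give one formula for all $i,j,k$, all $\psi$-monomials and all $d\le g$.

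\begin{notation}
Set
$$
\Omega_g=\bigl(1-\lambda_1+\dots+(-1)^g\lambda_g\bigr)\bigl(\theta^g+\theta^{g-1}\lambda_1+\dots+\lambda_g\bigr),
$$
$$
F_g(a;z)=\int_{\DR_g(a)}\frac{\Omega_g}{(1-z_1\psi_1)\cdots(1-z_n\psi_n)}.
$$
By convention $F_0(a,-a;z_1,z_2)=1/(z_1+z_2)$ for every twist.
\end{notation}

The integral in the Problem is $(-1)^i$ times the coefficient of $\theta^{g-j}z_1^{d_1}\cdots z_n^{d_n}$ in $F_g$, the index $i$ being fixed by the dimension. The polynomial $F_g$ has degree at most $g$ in $\theta$ and at most $2g-3+n$ in~$z$. Lagrange interpolation therefore writes each integral as an explicit finite combination of values of $F_g$ at positive integers. We compute these values. From now on {\em $\theta$ is a positive integer.}

\begin{notation}
Let $\zeta(x)=e^{x/2}-e^{-x/2}$ and $S(x)=\zeta(x)/x$. Introduce two power series in~$u$,
$$
\ell(y)=\frac1k\log(1+kuy),
$$
$$
\varphi(y)=(1-\theta)\sum_{h\ge1}\frac{B_{2h}}{(2h)!}\,\bigl(k\ell'(y)\bigr)^{2h}\int_0^1x(x+1)\cdots(x+2h-2)\,dx,
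$$
where $B_{2h}$ are the Bernoulli numbers. For $k=0$ they become $\ell=uy$ and $\varphi=0$.

We view variables $y_1,\dots,y_m$ as midpoints of unit segments with ends $y_j^\pm=y_j\pm\frac12$, and put
$$
\la f\ra=\sum_{j=1}^m\int_{y_j^-}^{y_j^+}f(y)\,dy,
\qquad
K=\det\left(\frac{\sqrt{\ell'(y_i^+)\,\ell'(y_j^-)}}{\zeta\bigl(\ell(y_i^+)-\ell(y_j^-)\bigr)}\right)_{i,j=1}^m .
$$
The square root is $u+O(u^2)$. By Cauchy's formula, $K$ is the product of
$$
K_0=\prod_{i<j}\frac{(y_i-y_j)^2}{(y_i-y_j)^2-1}
$$
and a power series in the $uy_j^\pm$ with constant term~$1$.

Use as coordinates the center $w=\frac1m\sum y_j$ and the gaps $\epsilon_j=y_{j+1}-y_j-1$. We write $\Res$ for the coefficient of $(\epsilon_1\cdots\epsilon_{m-1})^{-1}$ in the Laurent expansion at $\epsilon=0$. Finally, let
$$
\gamma_m=m\prod_{j=1}^{m-1}\binom{\theta-1+j/m}{\theta-1}.
$$
\end{notation}

\begin{theorem}\label{Thm:1}
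Let $(a,b_1,\dots,b_N)$ have twist $k$ in genus~$g$, and let $m$ be a positive integer. Then
$$
\int_{\DR_g(a,b_1,\dots,b_N)}\frac{\Omega_g}{1-m\psi_1}
=\frac1{\gamma_m}\,[u^{2g}]\,\Res\Phi\,\Big|_{w=0},
$$
where
$$
\Phi=K^\theta\exp\Bigl(\frac am\la\ell\ra+\la\varphi\ra\Bigr)\prod_{i=1}^N\la e^{(b_i-k)\ell}\ra .
$$
\end{theorem}

\begin{example}
For $m=1$ there is no residue to take. If $k=0$, the integral is $[u^{2g}]\,S(u)^{-\theta}\prod S(b_iu)$. If $k=1$, then $K=1$, and in genus~$2$ we get
$$
F_2(3;1)=-\frac1{640}+\frac{1-\theta}{480}+\frac{(1-\theta)^2}{1152}.
$$
So $\psi_1^2$, $\lambda_1\psi_1$ and $\lambda_2$ have integrals $-\frac1{640}$, $-\frac1{960}$ and $\frac1{720}$ over $\DR_2(3)$. The first number agrees with~\cite{CSS}, and the other two with a direct evaluation of Pixton's formula.
\end{example}

\subsection{Arbitrary monomials in $\psi$-classes}

Now let $n$ points with weights $a_1,\dots,a_n$ carry $\psi$-classes. It is convenient to allow $N\ge0$ further points, with weights $b_1,\dots,b_N$, that do not. Choose positive integers $m_1,\dots,m_n$.

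\begin{itemize}
\item We take $m_1+\dots+m_n$ segments, divided into blocks of sizes $m_i$ with centers~$w_i$. The symbols $K$ and $\la f\ra$ refer to all the segments, and $\la f\ra_i$ to those of the $i$th block.

\item We set $s_i=a_i/m_i$ and
$$
\Phi=K^\theta\exp\Bigl(\sum_{i=1}^ns_i\la\ell\ra_i+\la\varphi\ra\Bigr)\prod_{i=1}^N\la e^{(b_i-k)\ell}\ra .
$$

\item For $\sigma\in S_n$ with $\sigma(1)=1$ we define an operation $\Res_\sigma$, applied separately to the coefficient of each power of~$u$. Take $\Res$ in every block, put $w_1=0$, expand in the domain $1\ll|w_{\sigma(2)}|\ll\dots\ll|w_{\sigma(n)}|$, and extract the coefficient of $(w_2\cdots w_n)^{-1}$.

\item We abbreviate
$$
\Phi_\sigma=\frac{\Phi}{(s_{\sigma(2)}-s_{\sigma(1)})\cdots(s_{\sigma(n)}-s_{\sigma(n-1)})}.
$$
\end{itemize}

\begin{theorem}\label{Thm:2}
For every genus $g$ and every list $(a,b)$ of twist $k$ we have
$$
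\int_{\DR_g(a,b)}\frac{\Omega_g}{\prod_{i=1}^n(1-m_i\psi_i)}
=\frac{\theta^{1-n}}{\gamma_{m_1}\cdots\gamma_{m_n}}\;[u^{2g-1+n}]
\sum_{\substack{\sigma\in S_n\\ \sigma(1)=1}}\Res_\sigma\Phi_\sigma .
$$
\end{theorem}

\begin{remark}
This is an identity of rational functions of the weights. Thus the poles at $s_i=s_j$ cancel in the sum, and on these hyperplanes one takes the limit.
\end{remark}

\begin{example}
For $n=2$, $N=k=0$ and $m_1=m_2=1$ we have $K=S(u)^{-2}\bigl(1-\zeta(u)^2/\zeta(uw_2)^2\bigr)^{-1}$. The theorem gives
$$
\sum_{g\ge0}u^{2g}F_g(a,-a;1,1)=\frac{S(u)^{2-2\theta}}{2a\theta}\sum_{p\ge1}\binom{\theta+p-1}{p}\binom{a+p-1}{2p-1}\zeta(u)^{2p-2}.
$$
The coefficient of $u^2$ is $\theta\,\frac{a^2-1}{12}+(1-\theta)\frac{a^2}{24}$, as it should be.
\end{example}

\subsection{Pixton's classes of lower degree}

Consider the operator
$$
{\cal D}=\frac12\la\ell^2\ra-\frac12\sum_{i=1}^nm_i\frac{\partial^2}{\partial a_i^2}.
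$$
When it is applied, $a$, $b$ and $k$ are treated as independent variables.

\begin{theorem}\label{Thm:3}
In the setting of Theorem~\ref{Thm:2}, for $0\le j\le g$ we have
$$
\int_{\oM_{g,n+N}}\frac{P_g^{g-j}(a,b)\,\Omega_g}{\prod_{i=1}^n(1-m_i\psi_i)}
=\frac{\theta^{1-n}}{\gamma_{m_1}\cdots\gamma_{m_n}}\;[u^{2g-1+n}]
\sum_{\substack{\sigma\in S_n\\ \sigma(1)=1}}\Res_\sigma\frac{{\cal D}^j\Phi_\sigma}{j!}.
$$
\end{theorem}

Since $P_g^0=1$, the case $j=g$ gives all double Hodge integrals over $\oM_{g,n}$. The passage from Theorem~\ref{Thm:2} to Theorem~\ref{Thm:3} follows Buryak's computation of the $n$-point function~\cite{Bur}. It uses a push-forward identity from~\cite{BMP}, which is not needed for Theorems~\ref{Thm:1} and~\ref{Thm:2}.

\subsection{The case $\theta=1$ and non-integer values of $z$}

For $\theta=1$ Mumford's relation gives $\Omega_g=1$. Then $\varphi=0$, the poles are simple, and $\Res$ glues each block into one segment of length~$m_i$. For $k=0$ Theorem~\ref{Thm:1} turns into
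$$
m^{N-2}\,[u^{2g}]\,\frac{\prod S(b_imu)}{S(mu)},
$$
which is Theorem~1 of~\cite{BSSZ}, and Theorem~\ref{Thm:2} evaluates the integrals of their Theorem~2. Their formulas are elementary for all values of the~$z_i$. For $k=0$ the series in Theorem~\ref{Thm:1} is elementary as well, so one may hope for such an expression with a free variable in place of~$m$. There is none.

\begin{proposition}\label{Prop:hyper}
We have
$$
\sum_{g\ge0}u^{2g}\!\int_{\DR_g(-2,1,1)}\frac{\Omega_g}{1-z\psi_1}
=S(u)^{1+z(1-\theta)}\,{}_2F_1\Bigl(\frac{1-z}2,\frac{1+\theta z}2;\frac32;-\sinh^2\frac u2\Bigr).
$$
For $\theta\ge2$ and irrational $z$ this function of $u$ is not Liouvillian, and in particular not elementary.
\end{proposition}

We have no formula for products of three or more Hodge classes.

\subsection{Sources of the method}

The use of splitting formulas and of nested commutators comes from~\cite{BSSZ}, and the twisted splitting formula from~\cite{CSS}. Corollary~\ref{Cor:untwisted} is the recursion of~\cite{BR1}. The identities for the Cauchy determinant in Section~\ref{Ssec:Cauchy} belong to the collective field theory of the Calogero--Sutherland model, see for instance~\cite{AMOS}. Integrals of products of vertex operators are a known source of integrals of motion for the quantum ILW model, see~\cite{FJM} and the references there.

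\section{Relations between integrals over DR-cycles}

\subsection{Pixton's formula}\label{Ssec:Pixton}

For a vertex $v$ of a stable graph $\Gamma$, put $\chi_v=2g_v-2+n_v$ and $q_v=\sum_{i\in v}a_i-k\chi_v$. Pixton's class is
\begin{equation}\label{Eq:Pixton}
P_g(a)=e^{\frac12(\sum a_i^2\psi_i-k^2\kappa_1)}\sum_\Gamma\frac{\xi_{\Gamma*}E_\Gamma(q)}{|{\rm Aut}\,\Gamma|}.
\end{equation}
Here $\xi_\Gamma$ is the gluing map, and $E_\Gamma(q)$ is the constant term of
$$
r^{-h^1(\Gamma)}\sum_\omega\prod_{\text{edges }(h,h')}\frac{1-e^{-\frac12\omega(h)\omega(h')(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}},
$$
which is a polynomial in $r$ for large~$r$. The function $\omega$ assigns to each half of an edge an element of $\{0,\dots,r-1\}$, subject to $\omega(h)+\omega(h')\equiv0$ and $q_v+\sum_{h\in v}\omega(h)\equiv0$ modulo~$r$.

The coefficients of $E_\Gamma(q)$ are polynomials in~$q$, see \cite{Pix} and \cite[Theorem~4.1]{Spe1}. Hence $P_g(a)$ makes sense for any $a$, with $k=\sum a_i/(2g-2+n)$. We use two standard properties. The class $P_g(a,k)$ is the pull-back of $P_g(a)$ under the forgetful map~$\pi$. The restriction of $P_g(a,k+\beta)$ to the divisor $D_i$, where the last point meets the $i$th one, is $P_g(a_1,\dots,a_i+\beta,\dots,a_n)$.

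The next lemma says that the dilaton equation survives to first order when the last weight moves away from~$k$. For related push-forward identities see~\cite{Pix,BMP}.

\begin{lemma}\label{Lem:dilaton}
Let $\chi=2g-2+n>0$ and let $(a_1,\dots,a_n,k+\beta)$ have twist~$k$. Then, as polynomials in $a$ and~$\beta$,
$$
\pi_*\bigl(\psi_{n+1}P_g(a,k+\beta)\bigr)\equiv\chi\,P_g(a)\pmod{\beta^2}.
$$
\end{lemma}

\paragraph{Proof.} The list $a$ has twist $k_0=k-\beta/\chi$. The class $\psi_{n+1}$ kills the graphs where the last leg lies on a trivalent rational vertex. The other graphs correspond to a stable graph $\Gamma$ with $n$ legs and a vertex $v$ carrying the new leg. If $q$ is computed from $a$ and $k_0$, the new leg changes $q_{v'}$ into
$$
q_{v'}+\beta\,(\delta_{vv'}-\chi_{v'}/\chi).
$$
In the presence of $\psi_{n+1}$ all other $\psi$-classes can be replaced by pull-backs, while $\kappa_1=\pi^*\kappa_1+\psi_{n+1}$. Thus the vertex $v$ acquires the factor
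$$
\pi_*\bigl(\psi_{n+1}e^{\frac12((k+\beta)^2-k^2)\psi_{n+1}}\bigr)\equiv\chi_v+k_0\beta\,\kappa_1(v).
$$
Also $e^{-k^2\kappa_1/2}\equiv e^{-k_0^2\kappa_1/2}(1-k_0\beta\kappa_1/\chi)$. Now sum over~$v$. The terms $\beta\kappa_1$ cancel, because $\sum\chi_v=\chi$ and $\sum\kappa_1(v)=\xi_\Gamma^*\kappa_1$. The first derivatives of $E_\Gamma$ cancel, because $\sum_v\chi_v(\delta_{vv'}-\chi_{v'}/\chi)=0$. \qed

\subsection{Integrals without $\psi$-classes}

For $g\ge1$ we have $\lambda_g^2=0$, so the top term of $\Omega_g$ is $(-1)^{g-1}(1-\theta)\lambda_g\lambda_{g-1}$. Hence $\int_{\DR_g(a)}\Omega_g$ vanishes unless $(g,n)=(0,3)$, when it equals~$1$, or $g\ge1$ and $n\le2$. For a given twist $k$ and $h\ge1$ put
$$
I_h(a)=\int_{\DR_h(a,\,2hk-a)}\Omega_h .
$$
For $k=0$ this integral was found in~\cite{CMW}.

\begin{lemma}\label{Lem:socle}
We have
$$
I_h(a)=(1-\theta)\frac{B_{2h}}{(2h)!}\int_k^a(x-k)(x-2k)\cdots\bigl(x-(2h-1)k\bigr)\,dx .
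$$
In particular, $I_h(k+\beta)$ is divisible by $\beta^2$, and $\varphi=\sum_{h\ge1}I_h(0)\,(\ell')^{2h}$.
\end{lemma}

\paragraph{Proof.} By polynomiality we may fix $k\ne0$. Let $b=2hk-a$. At $a=k$ the integrand is a pull-back, so the integral vanishes. It remains to find its derivative in~$a$.

The class $\lambda_h\lambda_{h-1}$ kills every graph in~\eqref{Eq:Pixton} except the trivial one and the one with a rational tail. The contribution of the latter does not depend on~$a$. For the trivial graph we use the socle formula \cite{GP,BS}
$$
\int_{\oM_{h,n}}\lambda_h\lambda_{h-1}\prod\psi_i^{d_i}=\frac{|B_{2h}|}{2^{2h-1}(2h)!}\,\frac{(2h-3+n)!}{\prod(2d_i-1)!!},
\qquad\sum d_i=h-2+n .
$$
It holds for positive $d_i$ and, by the string equation, also when one $d_i$ is zero, with $(-1)!!=1$. By~\cite{KMZ}, the factor $e^{-k^2\kappa_1/2}$ can be traded for a sum over $p\ge0$, with weight $1/p!$, of insertions of $\psi(1-e^{k^2\psi/2})$ at $p$ new points. Terms with $d_1=d_2=0$ do not depend on~$a$. So, up to a constant, $\int_{\DR_h(a,b)}\lambda_h\lambda_{h-1}$ is $|B_{2h}|/(2^{2h-1}(2h)!)$ times
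\begin{multline*}
[t^{2h}]\cosh at\,\cosh bt\sum_{p\ge0}\frac{(2h-1+p)!}{p!}\Bigl(1-\frac{\sinh kt}{kt}\Bigr)^p\\
=(2h-1)!\,[t^{2h}]\cosh at\,\cosh bt\,\Bigl(\frac{kt}{\sinh kt}\Bigr)^{2h}.
\end{multline*}
The derivative of this expression in $a$ is
$$
(2h-1)!\,k^{2h}\mathop{\rm res}_{t=0}\frac{\sinh((a-b)t)}{\sinh^{2h}kt}\,dt=2^{2h-1}\prod_{j=1}^{2h-1}(a-jk).
$$
Since $(-1)^{h-1}|B_{2h}|=B_{2h}$, the lemma follows. \qed

\subsection{The splitting formulas and their consequences}

A {\em splitting} of $\DR_g(a)$ consists of a partition $I\sqcup J=\{1,\dots,n\}$, positive integers $c_1,\dots,c_p$ with $p\ge1$, and genera with $g_1+g_2+p-1=g$. We require that both factors of
$$
\Delta=\frac{c_1\cdots c_p}{p!}\;\DR_{g_1}(a_I,-c_1,\dots,-c_p)\boxtimes\DR_{g_2}(a_J,c_1,\dots,c_p)
$$
be stable and have twist~$k$. The sign $\boxtimes$ means gluing at the $p$ pairs of new points. On this stratum $\Omega_g$ restricts to $\theta^{p-1}\Omega_{g_1}\Omega_{g_2}$. Put $\chi_1=2g_1-2+|I|+p$ and $\chi_2=2g_2-2+|J|+p$.

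For $k=0$ and $a_i\ne0$, Theorem~4 of~\cite{BSSZ} states that
\begin{equation}\label{Eq:split0}
(2g-2+n)\,a_i\psi_i\,\DR_g(a)=\sum_{i\in I}\chi_2\Delta-\sum_{i\in J}\chi_1\Delta .
\end{equation}
For any twist and $i\ne j$, Proposition~3.1 of~\cite{CSS}, reproved in~\cite{Spe2}, states that
\begin{equation}\label{Eq:split}
(a_i\psi_i-a_j\psi_j)\,\DR_g(a)=\sum_{i\in I,\,j\in J}\Delta-\sum_{j\in I,\,i\in J}\Delta .
\end{equation}
All sums run over the splittings with the indicated property.

\begin{notation}
For $b=(b_1,\dots,b_N)$ let $A_g(a;b)=F_g(a,b;z,0,\dots,0)$. In particular $A_0(a;-a)=1/z$. We put $\chi=2g-1+N$. The symbol $\sum^\pm_{c+c'=\beta}$ stands for ${\rm sign}(\beta)$ times the sum over integers with $c+c'=\beta$ and $cc'>0$. We write $b^i$, or $b^{ij}$, for the list $b$ with the indicated entries removed.
\end{notation}

\begin{corollary}\label{Cor:untwisted}
Let $k=0$, and let the $b_i$ and $a=-\sum b_i$ be nonzero. The series
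$$
Z(b)=u^{N-1+z(1-\theta)}\sum_{g\ge0}u^{2g}A_g(a;b)
$$
satisfy
\begin{multline}\label{Eq:ODE}
-\frac az\,\partial_uZ(b)=\sum_{i<j}(b_i+b_j)\,Z(b^{ij},b_i+b_j)+\frac\theta2\sum_i\ssum{b_i}cc'\,Z(b^i,c,c')\\
+\frac{1-\theta}2\sum_ib_i^2\coth\frac{b_iu}2\;Z(b).
\end{multline}
These equations determine all the $A_g(a;b)$ from $A_0(a;-a)$.
\end{corollary}

\paragraph{Proof.} Multiply~\eqref{Eq:split0} for the first point by $\Omega_g/(1-z\psi_1)$ and integrate. The vertex that does not contain this point carries no $\psi$-class, and it has a leg because $k=0$. So it is either trivalent rational, with one or two edges, or has genus $h\ge1$, one leg and one edge. We get
\begin{multline*}
-\frac{\chi a}zA_g(a;b)=\sum_{i<j}(b_i+b_j)A_g(a;b^{ij},b_i+b_j)+\frac\theta2\sum_i\ssum{b_i}cc'A_{g-1}(a;b^i,c,c')\\
+\sum_i\sum_{h=1}^g2h\,b_iI_h(b_i)\,A_{g-h}(a;b).
\end{multline*}
Here we used $\frac{z\psi_1}{1-z\psi_1}=\frac1{1-z\psi_1}-1$. The summand $-1$ contributes only if $(g,N)=(0,2)$ or $N=1$, and it supplies exactly the terms containing $A_0(a;-a)$.

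By Lemma~\ref{Lem:socle}, $\sum_h2hI_h(b)u^{2h}=(1-\theta)\bigl(\frac{bu}2\coth\frac{bu}2-1\bigr)$. So the relation above is~\eqref{Eq:ODE}, written coefficient by coefficient. It is a recursion on~$\chi$. \qed

\bigskip

For nonzero twist we use a different relation. Let $g\ge1$. Take $b_1,\dots,b_N,k,\beta$ as independent integer variables and set
$$
a=k\chi-\beta-\sum b_i,\qquad c_h=k+\beta-2hk .
$$
Define
\begin{multline*}
R[A]=\frac azA_g(a;b,k+\beta)+\sum_i(b_i+\beta)A_g(a;b^i,b_i+\beta)\\
+\frac\theta2\ssum{\beta}cc'A_{g-1}(a;b,c,c')+\sum_{h=1}^gc_hI_h(k+\beta)A_{g-h}(a;b,c_h).
\end{multline*}
Every list in this expression has twist~$k$, whereas $(a,b)$ has twist $k-\beta/\chi$.

\begin{corollary}\label{Cor:twisted}
The function $R[A]$ is a polynomial in $b,k,\beta$. It is divisible by $k+\beta$, and
$$
R[A]\equiv(k+\beta)\,\chi\,A_g(a;b)\pmod{\beta^2}.
$$
\end{corollary}

\paragraph{Proof.} Apply~\eqref{Eq:split} to the first and last points of $\DR_g(a,b,k+\beta)$, multiply by $\Omega_g/(1-z\psi_1)$ and integrate. The vertex containing the last point carries no $\psi$-class. Besides that point, it has either one leg and one edge in genus~$0$, or two edges in genus~$0$, or one edge in genus $h\ge1$. Therefore
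$$
R[A]=(k+\beta)\int_{\DR_g(a,b,k+\beta)}\frac{\psi_{N+2}\,\Omega_g}{1-z\psi_1}.
$$
The unstable term of $R[A]$, present for $N=0$ and $h=g$, arises as in the previous proof. Now apply Lemma~\ref{Lem:dilaton}. \qed

\bigskip

For $\theta=1$, the vanishing of $R[A]$ at $\beta=-k$ is one of the identities used in~\cite{CSS}.

\section{The formula for one $\psi$-class}

In this section we prove Theorem~\ref{Thm:1} and Proposition~\ref{Prop:hyper}. Denote the right-hand side of the theorem by $\tA_g(a;b)$. It is a polynomial in the weights, and we must show that $\tA=A$ at $z=m$.

Note that $\Res\Phi|_{w=0}$ is even in~$u$. Indeed, the substitution $u\mapsto-u$, $y_j\mapsto-y_{m+1-j}$ preserves $\Phi$, changes the sign of $w$ and permutes the gaps.

\subsection{Identities for the Cauchy determinant}\label{Ssec:Cauchy}

Take $2m$ variables $x_j^\pm=x_j\pm u_j/2$. We also denote them by $x_\mu$, with signs $\varepsilon_\mu=\pm1$. Put
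$$
C=\det\frac1{\zeta(x_i^+-x_j^-)}=\pm\prod_{\mu<\nu}\zeta(x_\mu-x_\nu)^{\varepsilon_\mu\varepsilon_\nu},
\qquad
p_b=\sum_j\int_{x_j^-}^{x_j^+}e^{bx}dx,
$$
$$
L_b=\sum_\mu e^{bx_\mu}\partial_\mu,
\qquad
H=\frac12\sum_\mu\varepsilon_\mu\partial_\mu^2=\sum_j\partial_{x_j}\partial_{u_j}.
$$
Under the substitution $x_j^\pm=\ell(y_j^\pm)$ we have, since $\ell'=ue^{-k\ell}$,
\begin{equation}\label{Eq:subst}
K=C\prod_j\sqrt{\ell'(y_j^+)\ell'(y_j^-)},\qquad\la e^{(b-k)\ell}\ra=p_b/u .
\end{equation}

\begin{lemma}\label{Lem:L}
For integers $b,c$ we have $L_bp_c=(b+c)p_{b+c}$ and
$$
L_b\log C+\frac b2\sum_\mu e^{bx_\mu}=\frac12\ssum{b}cc'\,p_cp_{c'} .
$$
\end{lemma}

\paragraph{Proof.} The first identity follows from $cp_c=\sum\varepsilon_\mu e^{cx_\mu}$. For the second, sum a geometric progression:
$$
\ssum{b}e^{cx+c'x'}=\frac12\coth\frac{x-x'}2\,(e^{bx}-e^{bx'})-\frac{{\rm sign}(b)}2(e^{bx}+e^{bx'}).
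$$
Put $x=x_\mu$ and $x'=x_\nu$, multiply by $\varepsilon_\mu\varepsilon_\nu/2$ and sum over all $\mu,\nu$. The last term drops out, since $\sum\varepsilon_\mu=0$. In the first term, the pairs $\mu\ne\nu$ give $L_b\log C$ and the diagonal gives $\frac b2\sum e^{bx_\mu}$. \qed

\begin{lemma}\label{Lem:H}
The function $HC^\theta$ vanishes when $u_1=\dots=u_m$.
\end{lemma}

\paragraph{Proof.} We have
$$
2C^{-\theta}HC^\theta=\theta\sum_{\mu\ne\nu}\varepsilon_\nu(\log\zeta)''(x_\mu-x_\nu)+\theta^2\sum_\mu\varepsilon_\mu(\partial_\mu\log C)^2 .
$$
In the first sum, the pairs of opposite signs cancel because $(\log\zeta)''$ is even. The pairs of equal signs cancel because $x_i^+-x_j^+=x_i^--x_j^-$. Moreover $HC=0$, since each term of the determinant is a product of functions of differences $x_i^+-x_j^-$ in disjoint pairs of variables. Taking $\theta=1$, we see that the second sum vanishes too. \qed

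\subsection{The case $k=0$}

Let $a+\sum b_i=0$ and $\Psi=C^\theta\prod p_{b_i}$. The function $e^{\frac am\sum x_j}\Psi$ depends only on the $u_j$ and on the differences $x_{j+1}-x_j$. For $u_1=\dots=u_m=u>0$ set
$$
\widetilde Z(b)=\oint e^{\frac am\sum x_j}\,\Psi\,\prod_{j=1}^{m-1}\frac{d(x_{j+1}-x_j)}{2\pi i},
$$
where each difference runs over a small circle around~$u$. By~\eqref{Eq:subst}, the change of variables $x_j=uy_j$ gives
$$
\widetilde Z(b)=u^{N-1+m(1-\theta)}\Res\Phi .
$$

\paragraph{The differential equation.} We claim that $\widetilde Z$ satisfies~\eqref{Eq:ODE} with $z=m$. The contour can be kept fixed under small changes of the~$u_j$. Integration by parts in each $x_j$ then gives
$$
\oint e^{\frac am\sum x_j}H\Psi=-\frac am\oint e^{\frac am\sum x_j}\sum_j\partial_{u_j}\Psi=-\frac am\,\partial_u\widetilde Z(b).
$$
On the other hand, $H(fp_b)=p_bHf+L_bf+fHp_b$ for any $f$, and for equal lengths
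$$
Hp_b=\frac b2\sum_\mu e^{bx_\mu}=\frac{b^2}2\coth\frac{bu}2\;p_b .
$$
Expand $H\Psi$ with these rules and Lemmas~\ref{Lem:L} and~\ref{Lem:H}. Each pair of factors $p_{b_i}p_{b_j}$ gets replaced by $(b_i+b_j)p_{b_i+b_j}$, and each single factor $p_{b_i}$ by
$$
\theta L_{b_i}\log C+Hp_{b_i}=\frac\theta2\ssum{b_i}cc'p_cp_{c'}+(1-\theta)Hp_{b_i}.
$$
After integration this is the right-hand side of~\eqref{Eq:ODE}.

\paragraph{The initial value.} For $N=1$ and $b=1$, equation~\eqref{Eq:ODE} says that $\zeta(u)^{m(\theta-1)}\widetilde Z(1)$ is constant. Its limit as $u\to0$ is $m\Res K_0$. To find its limit as $u\to+\infty$, put $x_{j+1}-x_j=u+t_j$. Uniformly on small circles $|t_j|={\rm const}$ we have
$$
\zeta(u)^mC\to\prod_{j=1}^{m-1}\frac1{1-e^{-t_j}},
\qquad
\zeta(u)^{-m}e^{-\frac1m\sum x_j}\,p_1\to\prod_{j=1}^{m-1}e^{jt_j/m}.
$$
The residue of $e^{jt/m}(1-e^{-t})^{-\theta}$ at $t=0$ is $\binom{\theta-1+j/m}{\theta-1}$. Hence
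\begin{equation}\label{Eq:norm}
\Res K_0=\gamma_m/m^2 .
\end{equation}

It follows that $\tA_0(a;-a)=1/m$. By Corollary~\ref{Cor:untwisted}, $\tA=A$ whenever $k=0$ and all weights are nonzero. Polynomiality extends this to all untwisted lists with $N\ge1$. The case $N=0$ follows, because adding a point of weight $0$ multiplies both sides by~$m$.

\subsection{Arbitrary twist}

\begin{lemma}\label{Lem:R}
The conclusions of Corollary~\ref{Cor:twisted} hold for $\tA$, with $z=m$.
\end{lemma}

\paragraph{Proof.} Let $\Phi$ be the series of Theorem~\ref{Thm:1} for the parameters $a$, $b$ and~$k$. By~\eqref{Eq:subst},
$$
\Phi=u^{-N}K^\theta e^{\frac am\la\ell\ra+\la\varphi\ra}\prod p_{b_i},
$$
where $K$ and the $p_b$ depend on $u$ and $k$ only through~$\ell$. Let $\delta_f\Phi$ be the first variation of this expression when $\ell$ is varied by~$f$, with $\varphi$ and $u^{-N}$ held fixed. It is linear in~$f$, and
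$$
\delta_1\Phi=\Bigl(a+\sum b_i\Bigr)\Phi=(k\chi-\beta)\Phi .
$$
For $f=e^{\beta\ell}$, Lemma~\ref{Lem:L} gives
$$
\delta_f\la\ell\ra=\frac{p_{k+\beta}}u,\qquad
\delta_fp_{b_i}=(b_i+\beta)p_{b_i+\beta},\qquad
\delta_f\log K=\frac12\ssum{\beta}cc'p_cp_{c'} .
$$
These three variations produce the first three terms of $R[\tA]$. Thus
$$
R[\tA]=\frac1{\gamma_m}[u^{2g}]\Res\bigl(\delta_{e^{\beta\ell}}\Phi+U\Phi\bigr)\Big|_{w=0},
\quad
U=\sum_{h\ge1}u^{2h}c_hI_h(k+\beta)\la e^{(\beta-2hk)\ell}\ra .
$$
This is a polynomial in $b,k,\beta$.

Let $\beta=-k$. We have $e^{-k\ell}=1-ku\partial_u\ell$. Since $u\partial_u\ell'=\ell'e^{-k\ell}$, Lemma~\ref{Lem:socle} gives $U=-k\la u\partial_u\varphi\ra$. Therefore
$$
\delta_{e^{-k\ell}}\Phi+U\Phi=k(\chi+1)\Phi-k(u\partial_u+N)\Phi=k(2g-u\partial_u)\Phi .
$$
The coefficient of $u^{2g}$ vanishes, so $R[\tA]$ is divisible by $k+\beta$.

Now work modulo $\beta^2$. Then $U\equiv0$ by Lemma~\ref{Lem:socle}, and $e^{\beta\ell}\equiv1+\beta\ell$. The operator $u\partial_u-k\partial_k$ fixes $\ell$ and kills~$\varphi$. Hence $\delta_\ell\Phi=(u\partial_u+N-k\partial_k)\Phi$, where $\partial_k$ is taken at fixed $a$ and~$b$. Writing $f(k)=\gamma_m^{-1}[u^{2g}]\Res\Phi|_{w=0}$, we obtain
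$$
R[\tA]\equiv(k+\beta)\chi f(k)-\beta kf'(k)\equiv(k+\beta)\,\chi\,f(k-\beta/\chi).
$$
Finally, $f(k-\beta/\chi)=\tA_g(a;b)$. \qed

\paragraph{Proof of Theorem~\ref{Thm:1}.} We argue by induction on~$g$. In genus $0$ both sides equal $m^{N-2}$, by~\eqref{Eq:norm}. Let $g\ge1$. We show that, for all $e\ge1$ and all~$N$, the polynomial $A_g-\tA_g$ is divisible by the $e$th power of the twist. This forces it to vanish.

For $e=1$ this is the case $k=0$. Assume it for some $e$ and write
$$
(A_g-\tA_g)(a;b)=\Bigl(\frac{a+\sum b_i}\chi\Bigr)^eX(a;b).
$$
Pass to the variables $b,k,\beta$. In $R[A]-R[\tA]$ the terms of lower genus cancel, and the others are divisible by~$k^e$. By Corollary~\ref{Cor:twisted} and Lemma~\ref{Lem:R}, the difference is also divisible by $k+\beta$, so it equals $(k+\beta)k^eY$ for a polynomial~$Y$. Subtracting the two congruences and cancelling $k+\beta$, we get
$$
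k^eY\equiv\chi\,(k-\beta/\chi)^eX\pmod{\beta^2}.
$$
So $e\beta k^{e-1}X$ lies in the ideal $(k^e,\beta^2)$. Therefore $X$ vanishes at $k=\beta=0$, that is, whenever $a+\sum b_i=0$. This gives divisibility by one more power of the twist. \qed

\subsection{Proof of Proposition~\ref{Prop:hyper}}

Write $Z(1,1)=\zeta(u)^{z(1-\theta)}f$ and $Z(2)=\zeta(u)^{z(1-\theta)}f_2$. Equation~\eqref{Eq:ODE} becomes
$$
f'=zf_2,\qquad f_2'=\frac{\theta z}4f+\frac{z(1-\theta)}2\tanh\frac u2\;f_2 .
$$
In the variable $t=\sinh(u/2)$ this reads
$$
\partial_t^2f+(t\partial_t-z)(t\partial_t+\theta z)f=0 .
$$
Since $f=2t+O(t^3)$, we get $f=2t\,{}_2F_1\bigl(\frac{1-z}2,\frac{1+\theta z}2;\frac32;-t^2\bigr)$. This proves the formula.

The hypergeometric equation has exponent differences $\frac12$, $\frac{1+z(1-\theta)}2$ and $\frac{z(1+\theta)}2$. By Kimura's theorem~\cite{Kim}, a nonzero Liouvillian solution can exist only if some signed sum of these numbers is an odd integer, or if at least two of them are rational. Neither happens for $\theta\ge2$ and irrational~$z$. \qed

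\section{Fock space formalism}

Fix an integer $k$, integers $a_1,\dots,a_n$, and $z_i=m_i$. On the space $\mathbb Q[t_1,t_2,\dots][[u]]$ consider the operators
$$
\alpha_{-c}=t_c,\qquad\alpha_c=\theta c\,\frac\partial{\partial t_c}\quad(c>0),\qquad\alpha_0=0 .
$$
Normal ordering puts the $\alpha_c$ with $c>0$ on the right. For a nonempty subset $T\subset\{1,\dots,n\}$ define
$$
G_T=\sum_{g,N}\frac{u^{2g-2+|T|+N}}{N!}\sum_{b_1,\dots,b_N}F_g(a_T,b;z_T,0)\;{:}\alpha_{-b_1}\cdots\alpha_{-b_N}{:}\,.
$$
Here $2g-2+|T|+N\ge0$, and the $b_i$ are nonzero integers with $\sum_Ta_i+\sum b_i=k(2g-2+|T|+N)$. We write $G_i$ for $G_{\{i\}}$. The unstable term of $G_i$ is $\alpha_{a_i}/z_i$. For $\theta=1$ and $k=0$ the $G_i$ are, up to normalization, the operators ${\cal E}$ used in~\cite{BSSZ}.

\begin{lemma}
For distinct $i,j\in T$ we have
\begin{equation}\label{Eq:comm}
(s_i-s_j)\,G_T=\frac1\theta\sum_{\substack{I\sqcup J=T\\ i\in I,\ j\in J}}[G_I,G_J].
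\end{equation}
\end{lemma}

\paragraph{Proof.} Multiply~\eqref{Eq:split} by $\Omega_g/\prod_{l\in T}(1-z_l\psi_l)$, integrate, and form the generating operator. Denote the stable part of an operator by a superscript~st. The left-hand side gives
$$
s_i\bigl(G_T^{\rm st}-G_T^{\rm st}|_{z_i=0}\bigr)-s_j\bigl(G_T^{\rm st}-G_T^{\rm st}|_{z_j=0}\bigr).
$$
On the right-hand side, a splitting with $p$ edges has weight $\theta^{p-1}c_1\cdots c_p/p!$. This is $1/\theta$ times the weight of $p$ contractions in Wick's formula. So that side gives $\theta^{-1}\sum[G_I^{\rm st},G_J^{\rm st}]$. Next,
$$
s_i\,G_T^{\rm st}|_{z_i=0}=\theta^{-1}\bigl[\alpha_{a_i}/z_i,\,G^{\rm st}_{T\setminus i}\bigr],
$$
and similarly for~$j$. These are the commutators with one unstable entry. Finally, for $T=\{i,j\}$ the remaining terms on both sides of~\eqref{Eq:comm} equal $a_i\delta_{a_i+a_j,0}/(z_iz_j)$. \qed

\bigskip

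The solution of~\eqref{Eq:comm} was found in~\cite{BSSZ}. We include a short proof.

\begin{lemma}\label{Lem:nested}
If the $s_i$ are distinct, then
$$
G_{\{1,\dots,n\}}=\theta^{1-n}\sum_{\sigma(1)=1}\frac{[\dots[G_1,G_{\sigma(2)}],\dots,G_{\sigma(n)}]}{(s_{\sigma(1)}-s_{\sigma(2)})\cdots(s_{\sigma(n-1)}-s_{\sigma(n)})}.
$$
\end{lemma}

\paragraph{Proof.} In the free associative algebra on the $G_i$, consider the sum over all orderings $(i_1,\dots,i_r)$ of~$T$
$$
G'_T=\theta^{1-r}\sum\frac{G_{i_1}\cdots G_{i_r}}{(s_{i_1}-s_{i_2})\cdots(s_{i_{r-1}}-s_{i_r})}.
$$
These elements satisfy~\eqref{Eq:comm}. Indeed, a word appears on the right once for each cut between the letters $i$ and~$j$. A cut removes one factor from the denominator. The removed factors, taken with the sign from the commutator, add up to $s_i-s_j$.

By induction on $|T|$, it follows that $G'_T$ is a Lie polynomial and that it evaluates to~$G_T$. Multilinear Lie polynomials are spanned by the commutators in the statement, and each of these contains exactly one word beginning with~$G_1$. Comparing the coefficients of such words proves the lemma. \qed

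\section{Proof of Theorems~\ref{Thm:2} and~\ref{Thm:3}}

\subsection{Proof of Theorem~\ref{Thm:2}}

The case $n=1$ is Theorem~\ref{Thm:1}, so let $n\ge2$. Both sides are rational in the weights. We may therefore assume that the weights and the twist are integers, the $s_i$ are distinct and the $b_i$ are nonzero.

\paragraph{Vertex operators.} Let $\ell_x(y)=x+\frac1k\log(1+kue^{-kx}y)$. For the $i$th block, centered at $0$, define $K$, $\varphi$ and $p_b$ with $\ell_x$ in place of~$\ell$, and set
$$
V_i(x)=\frac{e^{kx}}{u\gamma_{m_i}}\Res\Bigl(K^\theta e^{s_i\la\ell_x\ra+\la\varphi\ra}\;{:}\exp\sum_{b\ne0}p_b\alpha_{-b}{:}\Bigr).
$$
The coefficient of ${:}\alpha_{-b_1}\cdots\alpha_{-b_N}{:}/N!$ in $V_i(x)$ is
$$
\gamma_{m_i}^{-1}\,e^{(a_i+\sum b_j)x}\,\bigl(u^{N-1}\Res\Phi\bigr)\big|_{u\mapsto ue^{-kx}},
$$
with $\Phi$ as in Theorem~\ref{Thm:1}. Since $\Res\Phi$ is even in $u$, that theorem gives
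$$
G_i=\frac1{2\pi i}\int_{x_0}^{x_0+2\pi i}V_i(x)\,dx
$$
up to a scalar. The scalar comes from the term $g=N=0$ and does not affect commutators.

\paragraph{Products.} Let $x_\mu$ and $x'_\nu$ be the values of $\ell_x$ and $\ell_{x'}$ at the ends of the segments of two blocks. For ${\rm Re}\,x>{\rm Re}\,x'$, normal ordering of the product of the two exponentials produces the factor
$$
\exp\Bigl(\theta\sum_{c>0}c\,p_{-c}\,p'_c\Bigr)=\prod_{\mu,\nu}\bigl(1-e^{x'_\nu-x_\mu}\bigr)^{\theta\varepsilon_\mu\varepsilon_\nu}=\prod_{\mu,\nu}\zeta(x_\mu-x'_\nu)^{\theta\varepsilon_\mu\varepsilon_\nu}.
$$
By Cauchy's formula, such factors combine the determinants of the blocks into the determinant $K$ of all the segments. Hence
$$
V_1(x_1)\cdots V_n(x_n)=\prod_i\frac{e^{kx_i}}{u\gamma_{m_i}}\;\Res\Bigl(K^\theta e^{\sum_i\la s_i\ell_{x_i}+\varphi\ra_i}\;{:}\exp\sum_{b\ne0}p_b\alpha_{-b}{:}\Bigr),
$$
where $p_b$ is now summed over all blocks and $\Res$ is taken in each of them. Call the right-hand side~$W$. Each coefficient of $W$ is a meromorphic $2\pi i$-periodic function of the $x_i$, with poles only at $e^{x_i}=e^{x_j}$. The product of the $V_i$ in any order equals $W$ in the domain where the real parts decrease in that order.

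\paragraph{Commutators.} Multiplying by $G_j$ on the right, or on the left, amounts to integrating $x_j$ over a vertical period to the left, or to the right, of the variables already present. The difference of the two contours is a clockwise circle around these variables. By induction,
$$
[\dots[G_1,G_{\sigma(2)}],\dots,G_{\sigma(n)}]=\frac{(-1)^{n-1}}{(2\pi i)^n}\int_0^{2\pi i}dx_1\oint\cdots\oint W\,dx_2\cdots dx_n ,
$$
where $x_{\sigma(2)},\dots,x_{\sigma(n)}$ run counterclockwise over small circles around $x_1$ of increasing radii.

Substitute $x_i=\ell_{x_1}(w_i)$ for $i\ge2$. This is a local change of coordinate from $x_i$ to $uw_i$, and it does not involve $u$ otherwise. We have
$$
\ell_{x_i}(y)=\ell_{x_1}(w_i+y),\qquad u^{-1}e^{kx_i}dx_i=dw_i .
$$
So all blocks now use the same function $\ell_{x_1}$, and the $i$th block is centered at~$w_i$. Expanding in $u$ at fixed $uw_i$ means expanding $K_0^\theta$ for large $w_i-w_j$. The nested circles therefore give the operation~$\Res_\sigma$.

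Thus the coefficient of ${:}\alpha_{-b_1}\cdots\alpha_{-b_N}{:}/N!$ in the commutator is the constant term in $e^{x_1}$ of
$$
\frac{(-1)^{n-1}}{\gamma_{m_1}\cdots\gamma_{m_n}}\,e^{(\sum a_i+\sum b_j)x_1}\,\bigl(u^{N-1}\Res_\sigma\Phi\bigr)\big|_{u\mapsto ue^{-kx_1}} .
$$
If $(a,b)$ has twist $k$ in genus $g$, the coefficient of $u^{2g-2+n+N}$ here does not depend on~$x_1$. Inserting it into Lemma~\ref{Lem:nested} proves the theorem. \qed

\subsection{Proof of Theorem~\ref{Thm:3}}

We use the following push-forward identity from~\cite{BMP}. If $(a,k+\beta)$ has twist $k$ and $1\le d\le g$, then, as polynomials in $a$ and~$\beta$,
\begin{equation}\label{Eq:push}
\pi_*P_g^d(a,k+\beta)\equiv(g+1-d)\,\beta^2\,P_g^{d-1}(a)\pmod{\beta^3}.
\end{equation}

We argue by induction on $j$, for all $N$ at once. The case $j=0$ is Theorem~\ref{Thm:2}. Assume the formula for some $j<g$. The relation $\psi_i^d=\pi^*\psi_i^d+D_i\,\pi^*\psi_i^{d-1}$ gives
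$$
\pi^*\frac1{\prod_l(1-m_l\psi_l)}=\frac1{\prod_l(1-m_l\psi_l)}-\sum_{i=1}^nm_iD_i\;\pi^*\frac1{\prod_l(1-m_l\psi_l)}.
$$
Integrate this against $\Omega_gP_g^{g-j}(a,b,k+\beta)$, using the restriction of Pixton's class to~$D_i$. We find that the integral of $\pi_*P_g^{g-j}(a,b,k+\beta)$ is given by the formula of the theorem, with one more operator applied to~$\Phi_\sigma$:
$$
\la e^{\beta\ell}\ra-\sum_im_ie^{\beta\partial_{a_i}}=\beta\Bigl(\la\ell\ra-\sum_i\partial_{s_i}\Bigr)+\beta^2{\cal D}+O(\beta^3).
$$
The term linear in $\beta$ commutes with ${\cal D}$. It annihilates $\Phi_\sigma$ identically in $a,b,k$, because the denominator depends only on the differences of the~$s_i$. Divide by $\beta^2$ and let $\beta$ tend to~$0$. By~\eqref{Eq:push}, the integral of $(j+1)P_g^{g-j-1}(a,b)$ is given by the operator ${\cal D}^{j+1}/j!$. This is the formula for $j+1$. \qed

\begin{thebibliography}{99}

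\bibitem{AMOS} H.~Awata, Y.~Matsuo, S.~Odake, J.~Shiraishi, {\em Collective field theory, Calogero--Sutherland model and generalized matrix models}, Phys. Lett. B 347 (1995).

\bibitem{BHPSS} Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt, R.~Schwarz, {\em Pixton's formula and Abel--Jacobi theory on the Picard stack}, Acta Math. 230 (2023).

\bibitem{BMP} Y.~Bae, S.~Molcho, A.~Pixton, {\em Fourier transform and Abel--Jacobi theory}, arXiv preprint (2025).

\bibitem{Bur} A.~Buryak, {\em Double ramification cycles and the $n$-point function for the moduli space of curves}, Mosc. Math. J. 17 (2017).

\bibitem{BH} A.~Buryak, A.~Hernandez Rodriguez, {\em Quantum hierarchies of the ILW and BO equations and the DR cycles on the moduli spaces of curves}, arXiv:2610.01841.

\bibitem{BR1} A.~Buryak, P.~Rossi, {\em Double ramification cycles and quantum integrable systems}, Lett. Math. Phys. 106 (2016).

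\bibitem{BR2} A.~Buryak, P.~Rossi, {\em Intersection numbers with Pixton's class and the noncommutative KdV hierarchy}, arXiv:2308.13258.

\bibitem{BS} A.~Buryak, S.~Shadrin, {\em A new proof of Faber's intersection number conjecture}, Adv. Math. 228 (2011).

\bibitem{BSSZ} A.~Buryak, S.~Shadrin, L.~Spitz, D.~Zvonkine, {\em Integrals of $\psi$-classes over double ramification cycles}, Amer. J. Math. 137 (2015).

\bibitem{CMW} R.~Cavalieri, S.~Marcus, J.~Wise, {\em Polynomial families of tautological classes on ${\cal M}_{g,n}^{rt}$}, J. Pure Appl. Algebra 216 (2012).

\bibitem{CMS} R.~Cavalieri, H.~Markwig, J.~Schmitt, {\em $k$-leaky double Hurwitz descendants}, arXiv:2404.10168.

\bibitem{CSS} M.~Costantini, A.~Sauvaget, J.~Schmitt, {\em Integrals of $\psi$-classes on twisted double ramification cycles and spaces of differentials}, arXiv:2112.04238.

\bibitem{FJM} B.~Feigin, M.~Jimbo, E.~Mukhin, {\em Integrals of motion from quantum toroidal algebras}, arXiv:1705.07984.

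\bibitem{GP} E.~Getzler, R.~Pandharipande, {\em Virasoro constraints and the Chern classes of the Hodge bundle}, Nucl. Phys. B 530 (1998).

\bibitem{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton, D.~Zvonkine, {\em Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES 125 (2017).

\bibitem{KMZ} R.~Kaufmann, Yu.~Manin, D.~Zagier, {\em Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves}, Comm. Math. Phys. 181 (1996).

\bibitem{Kim} T.~Kimura, {\em On Riemann's equations which are solvable by quadratures}, Funkcial. Ekvac. 12 (1969).

\bibitem{Pix} A.~Pixton, {\em DR cycle polynomiality and related results}, notes (2023), available on the author's web page.

\bibitem{Spe1} P.~Spelier, {\em Polynomiality of the double ramification cycle}, arXiv:2401.17421.

\bibitem{Spe2} P.~Spelier, {\em Splitting formulas for the logarithmic double ramification cycle}, arXiv:2504.09726.

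\end{thebibliography}

\end{document}
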